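# Collinear helium has a complete hyperbolic binary symbolic dynamics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two classical electrons move on a line, on opposite sides of a fixed nucleus of charge $Z>1$. We prove that, at each negative energy, every bi-infinite collision sequence in which both electrons keep returning is realized by exactly one orbit. We also prove that all periodic orbits are hyperbolic. This establishes the binary coding conjectured from numerical evidence in the early 1990s, on which the semiclassical quantization of helium is based.

## 1. Introduction

Let $x,y\ge0$ be the distances of the electrons from the nucleus, and put $r=x+y$ and $\mu=1/Z\in(0,1)$. After rescaling time, the equations of this *eZe configuration* are
$$
\ddot x=-F,\qquad \ddot y=-G,\qquad F=\frac1{x^2}-\frac{\mu}{r^2},\qquad G=\frac1{y^2}-\frac{\mu}{r^2}.
$$
With $p=\dot x$ and $q=\dot y$, the energy is
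$$
E=\tfrac12(p^2+q^2)-U,\qquad U=\frac1x+\frac1y-\frac\mu r .
$$
Binary collisions are regularized as elastic bounces. All negative energies are equivalent under scaling, so we usually take $E=-1$.

An orbit is *trapped* if it has no triple collision and each electron hits the nucleus infinitely often in both time directions. Its *itinerary* records which electron takes part in each successive collision. Let $\Lambda$ be the set of collision states of trapped orbits. Let $\Sigma\subset\{\mathsf x,\mathsf y\}^{\mathbb Z}$ be the set of sequences in which both letters occur infinitely often in both directions.

**Theorem.** *Let $Z>1$ and $E=-1$.*

*(a) The itinerary map $\Lambda\to\Sigma$ is a homeomorphism. It conjugates the next-collision map to the shift.*

*(b) Every primitive cyclic word containing both letters is realized by exactly one closed orbit, and there are no other closed orbits.*

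*(c) Every closed orbit is hyperbolic. More generally, every compact invariant set of the regularized flow is uniformly hyperbolic.*

The theorem covers helium ($Z=2$) and all positive helium-like ions. It does not cover $Z=1$ or a moving nucleus.

**Previous results.** Ezra, Richter, Tanner and Wintgen [4, 10] found numerically that the periodic orbits are unstable and obey a complete binary code. They used this to quantize helium; see the review [9]. Their symbols record whether consecutive letters of our itinerary agree. Bai, Gu and Yuan [1] and Sano [7] gave further numerical evidence, supported by an analysis of triple collision.

On the rigorous side, Zhao [13] constructed certain eZe periodic orbits by shooting. Ye [12] classified the periodic orbits of a decoupled model, in which the electrons interact only through their mean positions. To my knowledge, none of (a)–(c) was previously proved for any $Z$.

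**Method.** We adapt the approach of Baranzini, Canneori and Terracini [2, 3] to frozen planet orbits, where the electrons are on the same side of the nucleus. They work directly with the Lagrangian action, impose the nuclear collision as a boundary condition, and penalize the action so that it tends to $-\infty$ at forbidden configurations. They then apply the mountain pass lemma and remove the penalization by energy estimates.

In the eZe problem the action is convex once the collision times are fixed, so we apply this scheme to the collision times (§4). The main new ingredient is an invariant cone (§3), in the spirit of Wojtkowski [11]. It forces every critical point to be a strict local maximum, and the mountain pass lemma then yields *uniqueness*. Section 5 passes from periodic to arbitrary itineraries.

## 2. A priori estimates

Put
$$
u=\frac xr,\qquad v=\frac yr,\qquad h_x=\frac{p^2}2-\frac1x,\qquad h_y=\frac{q^2}2-\frac1y .
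$$
Then $E=h_x+h_y+\mu/r$, $\dot h_x=\mu p/r^2$ and $\dot h_y=\mu q/r^2$. We freely use time reversal and the exchange of $x$ and $y$.

The function $U$ decreases in each variable. It is strictly convex, because
$$
(\xi+\eta)^2\le(x^3+y^3)\left(\frac{\xi^2}{x^3}+\frac{\eta^2}{y^3}\right)\quad\text{and}\quad \mu(x^3+y^3)<r^3 .
$$

**Regularization.** Near an $x$-collision we invert the velocity, as in Moser [6]. Put $P=1/p$ and $\nu=xp^2$, so that $x=\nu P^2$. The energy relation
$$\nu-2=2\nu P^2(E-h_y-\mu/r)$$
determines $\nu$ as an analytic function of $(P,y,q)$ near $P=0$. In the time $s$ given by $ds=U\,dt$, the equations are analytic in these coordinates, and $dP/ds>0$. Doing the same for $y$ gives a flow on a 3-manifold $\mathcal M$, transverse to both collision surfaces.

We shall use the following compactness property.

**(C)** For $0<r_0<R$, the set $\{r_0\le r\le R,\ h_x\le0,\ h_y\le0\}\subset\mathcal M$ is compact. In this set, bounded $t$-intervals are bounded $s$-intervals.

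The first assertion holds because $h_x$ and $h_y$ are bounded on the set. The second follows from $\frac{d}{dt}(xp+yq)=U+2E$.

**Broken solutions.** A *broken solution* is a continuous path such that the zeros of $x$ and $y$ are isolated and distinct, and each coordinate satisfies its equation wherever it is positive. Its energy is constant between collisions. It is a regularized solution exactly when the energy has no jumps.

Between consecutive zeros, each coordinate is strictly concave and has one maximum, its *apocenter*. Since $h_x$ increases with $x$, we have $h_x<0$ on every complete $x$-arc. With $T_0=\sqrt2/3$,
$$
h_x\le0\quad\Longrightarrow\quad \Big|\frac d{dt}x^{3/2}\Big|\le\frac1{T_0}. \tag{1}
$$
If $x>0$ on $(t-d,t+d)$, concavity gives $x\le2x(t)$ there. Integrating $\ddot x\le-(1-\mu)/(4x(t)^2)$ gives
$$
x(t)^3\ge(1-\mu)d^2/8. \tag{2}
$$
In particular, every orbit in a compact invariant subset of $\mathcal M$ is trapped.

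Define
$$\Phi_y=h_y+\frac{\mu}{2\max(r,2y)},$$
and define $\Phi_x$ symmetrically. A solution segment is *tame* if $\Phi_x<0$ and $\Phi_y<0$ along it. Put $c=1-\mu/4$. Tameness is scale invariant and implies
$$
xp^2\le2,\qquad yq^2\le2,\qquad\text{and}\qquad yq^2<2c\ \text{ when }x\le y. \tag{3}
$$

**Lemma 1.** *Suppose that $y$ increases on $[t,t']$ and the energy is constant and negative there. If $\Phi_y(t')<0$, then $\Phi_y(t)<0$. Consequently, trapped orbits of negative energy are tame.*

*Proof.* Almost everywhere on $\{x\le y\}$ we have $\dot\Phi_y=\mu q\,(r^{-2}-(2y)^{-2})\ge0$. On $\{x>y\}$,
$$\Phi_y=\tfrac12(E+h_y-h_x),\qquad \dot\Phi_y=\frac{\mu(q-p)}{2r^2}.$$
There $\Phi_y>E/2$ implies $h_y>h_x$, hence $q>|p|$. So $\Phi_y$ is nondecreasing wherever it exceeds $E/2$, which proves the first claim. The second follows because $\Phi_y<0$ at every $y$-apocenter. ∎

**Lemma 2.** *Suppose that $x$ falls, collides and rises along a solution, while $y$ increases. Then at each positive height, $x$ rises more slowly than it fell. Moreover, on a trapped orbit with $E=-1$, every apocenter has height greater than $1$.*

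*Proof.* The function $h_x$ is continuous at the collision, and $dh_x/dx=\mu/r^2$. At equal heights, $r$ is larger during the rise. This proves the first claim.

Now consider an $x$-apocenter of height $a$. Reversing time if necessary, assume that $y$ increases from this moment until its own apocenter; this interval may be a single point. By the first claim, $x\le a$ on the interval, so $h_y+\mu/(a+y)$ is nondecreasing. It starts at $-1+1/a$ and ends negative. ∎

**Lemma 3.** *There is $\tau_*=\tau_*(\mu)\in(0,T_0]$ with the following property. Let $I$ be the closed interval between consecutive collisions of a broken solution. Assume $h_x,h_y\le0$ and $E\ge-\lambda$ on $I$, where $\lambda>0$. Then $|I|\ge\tau_*\lambda^{-3/2}$ in each of these cases:*

*(i) $I$ contains an apocenter.*

*(ii) $I$ contains no apocenter, $\Phi_x<0$ at its $y$-collision, and $\Phi_y<0$ at its $x$-collision.*

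*Proof.* (i) We can choose an apocenter in $I$ of an electron, say $x$, that collides at an endpoint of $I$. At that apocenter, $-\lambda\le E\le-(1-\mu)/x$. Now apply (1).

(ii) We may assume that $I$ starts at $(x,y)=(a,0)$ and ends at $(0,b)$, with $p<0<q$. Initially $h_x<-\mu/(4a)$, and finally $h_y<-\mu/(4b)$. Evaluating the energy at the end gives
$$
\frac E\mu<\frac1b-\frac1{4a}-\frac1{4b}-\int_0^a\frac{dx}{r^2}
=-\frac{(a-b)^2}{4ab(a+b)}-\int_0^a\Big(\frac1{r^2}-\frac1{(x+b)^2}\Big)dx .
$$
The last integrand is nonnegative. If $a/b\notin[\frac12,2]$, the fraction preceding the last integral is at least $1/(12\max(a,b))$.

If $a/b\in[\frac12,2]$, note that $y\le b/2$ for a time at least $T_0(b/2)^{3/2}$. Since $\ddot x\le-(1-\mu)/a^2$, the coordinate $x$ drops by at least a constant times $b$ during this time. So the last integral is at least a constant times $1/b$.

In both cases $\lambda\ge c_1/\max(a,b)$ with $c_1=c_1(\mu)>0$, and (1) finishes the proof. ∎

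**Corollary 4.** *Let $E=-1$. Collision-free intervals have length at most a constant $\tau^*$. On tame segments, consecutive collisions are at least $\tau_*$ apart. On trapped orbits, $r$ is bounded below by a constant $r_0>0$.*

*Proof.* Since $U\ge1$, we always have $\min(x,y)\le2$, and (2) gives the first claim. The second is Lemma 3. For the third, at any moment one electron has no collision within time $\tau_*/2$, and (2) applies to it. ∎

## 3. An invariant cone

Consider the one-forms
$$
\theta=\frac{dq}G-\frac{dp}F,\qquad \varepsilon=q\,dq+G\,dy=-(p\,dp+F\,dx).
$$
They are smooth on $\mathcal M$, because $dp/F=-\nu^2P^2\,dP/(1-\mu u^2)$. They annihilate the flow, and $\theta\wedge\varepsilon=dp\wedge dx+dq\wedge dy$. Hence they are coordinates on the tangent space modulo the flow, also at collisions.

Put $k=2\mu/r^3$. Then $U_{xx}=2/x^3-k$, $U_{yy}=2/y^3-k$ and $U_{xy}=-k$. Also $\dot F=-U_{xx}p+kq$ and $\dot G=-U_{yy}q+kp$. Differentiating along the linearized flow gives
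$$
\dot\theta=N\varepsilon-\kappa\theta,\qquad \dot\varepsilon=-kpq\,\theta+\kappa\varepsilon, \tag{4}
$$
where
$$
\kappa=k\Big(\frac pG+\frac qF\Big),\qquad N=\frac{U_{xx}}{F^2}+\frac{U_{yy}}{G^2}+\frac{2k}{FG}>0 .
$$
These coefficients are integrable across collisions.

**Proposition 5.** *On a tame segment, let $\alpha<\alpha'$ be apocenter times, of either electron. The transfer matrix of (4) from $\alpha$ to $\alpha'$ has determinant one and four positive entries. A solution starting in the open positive quadrant has $\theta>0$ throughout $[\alpha,\alpha']$.*

### 3.1. Reduction to one rebound

Call an interval *good* if the solution $(\theta_1,\varepsilon_1)$ starting at $(1,0)$ has $\theta_1>0$ throughout and $\varepsilon_1>0$ at the end.

On a good interval, let $(\theta_2,\varepsilon_2)$ start at $(0,1)$, and let $\left(\begin{smallmatrix}A&B\\C&D\end{smallmatrix}\right)$ be the transfer matrix. System (4) is trace-free, so $\frac d{dt}(\theta_2/\theta_1)=N/\theta_1^2>0$. Thus $\theta_2>0$ after the initial time, $A,B,C>0$, and $D=(1+BC)/A>0$. It therefore suffices to prove that $[\alpha,\alpha']$ is good.

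Goodness is preserved by concatenation and by exchanging the electrons. It is also preserved by time reversal, which changes the sign of $\varepsilon/\theta$. Indeed, the solution ending at $(1,0)$ starts at $(D,-C)$ and has $\theta=D\theta_1-C\theta_2\ge\theta_1/A>0$. Finally, an interval on which $pq<0$ is good, since both off-diagonal coefficients in (4) are then positive.

**Lemma 6.** *On a tame segment, let $x$ collide at $t_c$, and let $t_2>t_c$ be the next apocenter time of either electron. Suppose that $p<0<q$ on $(t_0,t_c)$ and $p,q>0$ on $(t_c,t_2)$. If $p(t_0)=0$ or $x(t_0)=y(t_0)$, then $[t_0,t_2]$ is good.*

This lemma implies the proposition. Between consecutive apocenter times, velocities change sign only at collisions, from negative to positive. Up to exchanging the electrons, the signs of $(p,q)$ follow one of four patterns:

1. $(-,+)$ throughout. Here $pq<0$.
2. $(-,+),(+,+)$. This is Lemma 6 with $p(t_0)=0$.
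3. $(-,-),(-,+)$. This is the time reverse of pattern 2, with the electrons exchanged.
4. $(-,-),(-,+),(+,+)$. The middle phase runs from $y=0$ to $x=0$. Split it where $x=y$, and apply Lemma 6 in both time directions.

### 3.2. A differential inequality

We now prove Lemma 6. Let $\omega=\varepsilon/\theta$ solve
$$
\dot\omega=-kpq+2\kappa\omega-N\omega^2,\qquad \omega(t_0)=0. \tag{5}
$$
We have $\omega>0$ on $(t_0,t_c]$, and $\omega$ cannot blow up while it is nonnegative. We work on the maximal initial subinterval of $(t_0,t_2)$ on which $\omega>0$.

Put $\rho=(\omega-qG)/G^2$ and $\xi=-\omega/(FG)$. Substitution in (5) gives
$$
\dot\rho=1-U_{xx}\xi^2+2k\rho\xi-U_{yy}\rho^2. \tag{6}
$$
When $\rho<0$, define $G_*$, $m$ and $\delta$ by
$$
G_*=-\frac q\rho=\frac1{y^2}-\mu m,\qquad \delta=1-mr^2 .
$$
Then $\omega=\mu qG\delta/(r^2G_*)$. Moreover $\xi=e\rho$, where $\varphi=1-\mu u^2$ and $e=\mu\delta u^2/\varphi$. Differentiating $G_*$ and using (6), we get
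$$
-\dot m=\frac{\delta G_*}{qr^2}+\frac{2q}{r^3}\Big[(1+e)^2-\frac{\mu\delta^2u}{\varphi^2}\Big].
$$
For $0\le\delta\le1$, the inequality $\delta\ge\delta^2$ shows that the bracket is at least $1-\mu\delta^2u(v-u\varphi)/\varphi^2$.

The expression $\varphi^2-6u(v-u\varphi)$ increases with $\varphi$, and $\varphi\ge1-u^2$. So it is at least $v(1-5u+5u^2+5u^3)$. This is nonnegative, since the cubic has minimum $2/27$ on $[0,1]$. Therefore
$$
-\dot m\ \ge\ \frac{\delta G_*}{qr^2}+\frac{2q}{r^3}\Big(1-\frac{\delta^2}6\Big)\qquad(0\le\delta\le1). \tag{7}
$$

**It suffices to prove that $\omega\ge c_2q$ on $[t_c,t_2)$ for some $c_2>0$.** If $q(t_2)>0$, this gives $\omega(t_2)>0$ at once. If $q(t_2)=0$, then $q$ is comparable to $t_2-t$, whereas $\omega(t_2)=0$ and (5) would give $\omega=O((t_2-t)^2)$.

By (7), $\dot m<0$ when $m=0$. So the region $\rho\ge-qy^2$ is forward invariant, and in it $\omega\ge\mu qGv^2$. We thus only need to bound $\delta$ away from zero after $t_c$, for as long as $m>0$. From now on we assume $m>0$.

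Put $X=m^{-1/2}-y$ and $\ell=(X+y)/r$. Then $\delta=1-\ell^{-2}$, so our goal is to keep $X-x$ bounded away from zero. By (7),
$$
\dot X\ge q\Big(\ell^3-1-\frac{(\ell^2-1)^2}{6\ell}\Big)+\frac{rG_*}{2q}\,\ell(\ell^2-1).
$$
For $\ell\ge1$ we have $\ell^3-1-3(\ell-1)=(\ell-1)^2(\ell+2)\ge(\ell^2-1)^2/(6\ell)$. Hence
$$
\dot X\ge K\,(X-x)\ge0,\qquad K=\frac{3q}r+\frac{G_*}q . \tag{8}
$$

### 3.3. The three cases

**Case A: $p(t_0)=0$.** By Lemma 2, $x(t_2)<x(t_0)$. Choose $t'\in(t_0,t_c)$ with $x(t')>x(t_2)$. After $t'$, (8) gives $X\ge x(t')>x(t_2)$, as required.

In the remaining cases, translate time and rescale so that $t_0=0$ and $x(0)=y(0)=1$. Then $m(0)=1/4$ and $X(0)=1$.

**Case B: $p(0)^2\le c/2$.** Since $X(t_c)>1$, we may assume $x(t_2)>1$. By Lemma 2, $x$ returns to height $1$ later than $2t_c$, and it does so with $p^2/2<c/4$. Since $y\ge1$ and
$$
\int_1^{1.36}\Big(\frac1{x^2}-\frac\mu{(1+x)^2}\Big)dx=\frac9{34}-\frac{9\mu}{118}>\frac14-\frac\mu{16}=\frac c4,
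$$
we have $x(t_2)<1.36$. We show that $X(2t_c)>1.36$.

On $[0,2t_c]$ we have $x\le1\le y$, so $F\ge c/x^2$. During the fall, therefore, $p^2\ge2c(1/x-1)$. With $T=T_0/\sqrt c$, integration gives $t_c\le(3\pi/4)T$. By (3), $y^{3/2}\le1+t/T$ on $[0,2t_c]$, and so $y<3.2$ there.

Put $v_0=y/(1+y)\in[\frac12,\frac{16}{21}]$. Since $X\ge1$, we have $G_*\ge(1-\mu v_0^2)/y^2$. Also $1/r\ge v_0/y$. Using $K^2\ge12G_*/r$, we obtain
$$
K^2(T+t)^2\ge\frac83\,\frac{v_0(1-\mu v_0^2)}{1-\mu/4}\ge\frac{32}9v_0(1-v_0^2)>1.13>1.06^2 .
$$
Now (8) gives
$$
\frac d{dt}\,\frac{X-1}{T+t}\ge1.06\,\frac{1-x}{(T+t)^2}.
$$
By (1), $T_0\le t_c$, and $1-x\ge1-(|t-t_c|/T_0)^{2/3}$ for $|t-t_c|\le T_0$. This lower bound is symmetric about $t_c$ and has integral $\frac45T_0$. Jensen's inequality gives, with $\tau=t_c/T\le3\pi/4<1+\sqrt2$,
$$
X(2t_c)-1\ge1.06\cdot\frac45\sqrt c\ \frac{1+2\tau}{(1+\tau)^2}>1.06\cdot\frac45\cdot\frac{\sqrt3}2\cdot\frac12>0.36 .
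$$
Since $X$ is nondecreasing, this settles Case B.

**Case C: $p(0)^2>c/2$.** By (3), $|p(0)|\ge q(0)/2$. During the fall $|p|$ increases and $q$ decreases, so $x\le1-(y-1)/2$, that is, $r\le(3+y)/2$.

Since $G_*\ge\delta/y^2$ and $q^2\le2/y$, inequality (7) implies $\dot m\le-2q/r^3$. Integrating in $y$, we find that during the fall
$$
M:=y^2m\le y^2\Big(\frac8{(3+y)^2}-\frac14\Big)<0.33 .
$$
Indeed, the middle expression is largest when $(3+y)^3=96$, where it equals $0.3279\ldots$

During the fall, $u$ decreases from $\frac12$ to $0$. From the moment when $u=0.18$, we use the barrier
$$
\bar M=0.3-\beta u^{3/2},\qquad \beta=-\tfrac25\ \text{ before }t_c,\qquad \beta=\tfrac12\ \text{ after }t_c .
$$
Initially $\bar M>0.33>M$. We claim that $M<\bar M$ persists for as long as $M>0$.

Put $Q=q\sqrt y$. From (7), $\dot u=(yp-xq)/r^2$ and $xp^2\le2$, we get
$$
y^{3/2}\dot M\le-Q\Big(2v^3-2M-\frac{v^3\delta^2}3\Big)-\frac{\delta v^2(1-M)}Q,
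$$
$$
y^{3/2}\dot{\bar M}\ge-\frac{3|\beta|}{\sqrt2}\,v^{5/2}+\frac32\beta u^{3/2}vQ .
$$
At $t_c$ these hold for one-sided derivatives. Put
$$
\bar\delta=1-\frac{\bar M}{v^2},\qquad \Gamma=2-\frac{2\bar M}{v^3}+\frac{3\beta u^{3/2}}{2v^2}.
$$
At a first contact $M=\bar M$, we then have
$$
y^{3/2}\frac d{dt}(M-\bar M)\le\frac{3|\beta|}{\sqrt2}v^{5/2}-Qv^3\Big(\Gamma-\frac{\bar\delta^2}3\Big)-\frac{\bar\delta v^2(1-\bar M)}Q .
$$
By the arithmetic–geometric mean inequality, the right side is negative provided that
$$
(1-\bar M)\,\bar\delta\,\Big(\Gamma-\frac{\bar\delta^2}3\Big)>\frac98\beta^2. \tag{9}
$$
We check (9) together with $\bar\delta\in[\frac12,1]$. For $\Gamma\ge0.7$, the concave function $\delta(\Gamma-\delta^2/3)$ attains its minimum over $[\frac12,1]$ at $\frac12$.

*Before the collision*, $u\le0.18$, so $\bar M<0.331$ and $v\ge0.82$. Hence $\bar\delta>\frac12$ and $\Gamma\ge2-1.201-0.069=0.73$. The left side of (9) exceeds
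$$\tfrac23\cdot\tfrac12\big(0.73-\tfrac1{12}\big)>0.21>0.18=\tfrac98\beta^2.$$

*After the collision*, $\bar M>0$ forces $u<0.72$. The tangent line to $u^{3/2}$ at $0.49$ gives
$$
v^2+u^{3/2}\ge(1-u)^2+1.05u-0.1715=(u-0.475)^2+0.602875>0.6 .
$$
This says that $\bar\delta>\frac12$.

Next, $\Gamma\ge0.9$ is equivalent to $J(u)\ge0.6$, where
$$J(u)=1.1(1-u)^3+\tfrac14u^{3/2}(7-3u).$$
The second derivative $J''=6.6(1-u)+(21-45u)/(16\sqrt u)$ is decreasing and exceeds $1$ at $u=0.72$. At $u=25/64$ we have $J>0.604$ and $|J'|<0.043$. Thus $J>0.604-0.043^2/2>0.6$ on $[0,0.72]$. The left side of (9) is therefore at least
$$0.7\cdot\tfrac12\big(0.9-\tfrac1{12}\big)>0.285>\tfrac9{32}=\tfrac98\beta^2.$$

So there is no contact, and $\delta\ge\bar\delta>\frac12$ for as long as $m>0$. This proves Lemma 6 and Proposition 5. ∎

### 3.4. Proof of Theorem (c)

A compact invariant set consists of trapped, hence tame, orbits. Its $x$-apocenters form a compact set, on which the return time and the transfer matrix to the next $x$-apocenter are continuous.

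By Proposition 5, the entries of this matrix lie between two positive constants. It maps the cone $\theta\varepsilon\ge0$ strictly into itself, and on this cone
$$
\theta'\varepsilon'\ge(1+2BC)\,\theta\varepsilon. \tag{10}
$$
The inverse matrix acts in the same way on the complementary cone. Strictly invariant cones with uniform exponential expansion give uniform hyperbolicity, by the standard cone criterion [5, §6.4]. ∎

## 4. Periodic orbits

**Proposition 7.** *Let $w=w_0\dots w_{n-1}$ contain both letters. At $E=-1$, exactly one collision state has itinerary $w^\infty$ and returns to itself after $n$ collisions.*

Applied to primitive words and their powers, this gives Theorem (b). By scaling, we may fix the period to be $1$ instead of fixing the energy.

**Step 1: minimize with fixed collision times.** Let
$$\Delta=\Big\{\tau\in(0,\infty)^n:\ \sum\tau_i=1\Big\},\qquad t_0=0,\qquad t_i=\tau_1+\dots+\tau_i.$$
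Define
$$
S(\tau)=\min\int_0^1\Big(\tfrac12|\dot z|^2+U(z)\Big)dt .
$$
The minimum is over nonnegative periodic $H^1$ paths $z=(x,y)$ whose coordinate $w_i$ vanishes at $t_i$. We set $U=+\infty$ on the axes.

Taking each coordinate to be the $2/3$ power of the distance to its prescribed zeros shows that $S_0:=\sup_\Delta S<\infty$. Since $U\ge(1-\mu)(1/x+1/y)$, the direct method gives a minimizer $z_\tau$. It is unique by convexity.

Each coordinate of $z_\tau$ is concave between its prescribed zeros. Otherwise, replacing a piece that lies below a chord by that chord would lower the action. Since the action is finite, there are no additional zeros. Hence $z_\tau$ is a broken solution. Let $E_i$ be its energy on $(t_{i-1},t_i)$.

Conversely, any periodic solution with these collisions equals $z_\tau$. This follows from convexity and integration by parts. The boundary terms vanish, because near a collision the velocity is $O(|t-t_i|^{-1/3})$, while an admissible variation of the colliding coordinate is $O(|t-t_i|^{1/2})$.

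Rescale each interval to unit length. The action becomes $\sum(K_i/\tau_i+\tau_iV_i)$ on a fixed set of paths, where $K_i$ and $V_i$ are the kinetic and potential integrals. By uniqueness and the lower semicontinuity of each term, $z_\tau$, $K_i$ and $V_i$ depend continuously on $\tau$. Hence $S$, extended by this formula to $(0,\infty)^n$, is $C^1$, and
$$
\partial_iS=-K_i/\tau_i^2+V_i=-E_i .
$$
So the critical points of $S$ on $\Delta$ are exactly the periodic solutions we seek. By scaling, $S$ is homogeneous of degree $\frac13$, which gives
$$
-\sum\tau_iE_i=S/3>0. \tag{11}
$$

**Step 2: penalize the boundary.** Fix $0<\sigma<\min\{1/n,\ \tau_*(nS_0)^{-3/2}\}$. Choose a smooth nondecreasing function $\chi$ on $(0,\infty)$ with $\chi(0+)=-\infty$ and $\chi=0$ on $[\sigma,\infty)$. Put
$$\tilde S=S+\sum\chi(\tau_i).$$
We claim that every critical point of $S$ or of $\tilde S$ has all $\tau_i>\sigma$.

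At such a point there is a multiplier $\lambda$ such that $E_i\ge-\lambda$ for all $i$, with equality whenever $\tau_i\ge\sigma$. By (11), $\lambda>0$. On the longest interval we have $\lambda=-E_i\le U$, so $\lambda\le nS_0$.

By Lemma 3(i), every interval containing an apocenter is longer than $\sigma$, and thus has energy $-\lambda$. Any other interval runs, say, from a $y$-collision to an $x$-collision, with $p<0<q$. Every interval met between this $x$-collision and the next $y$-apocenter contains an apocenter. So Lemma 1 gives $\Phi_y<0$ at the $x$-collision. Symmetrically, $\Phi_x<0$ at the $y$-collision. Lemma 3(ii) now proves the claim.

Thus $S$ and $\tilde S$ have the same critical points and agree near them. Since $\tilde S\to-\infty$ at $\partial\Delta$, it has a maximum. This proves existence.

**Step 3: every critical point is a strict local maximum.** We use a Weierstrass field of extremals in velocity space. Let $\tau^0$ be critical, with closed orbit $\gamma$ and energy $-\lambda$. By Proposition 5, $\gamma$ is hyperbolic and $\theta$ never vanishes on its unstable direction. Let $W$ be its local unstable manifold.

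Consider the smooth map
$$\Pi=(p,q):\mathcal M\to(\mathbb R\cup\{\infty\})^2 .$$
Its differential does not annihilate the regularized vector field, and $\theta$ vanishes on $\ker d\Pi$. Hence $\Pi|_W$ is a local diffeomorphism along $\gamma$.

The form $\zeta=x\,dp+y\,dq$ is smooth, because $x\,dp=-\nu\,dP$. It is closed on $W$, because $d\zeta=-\theta\wedge\varepsilon$ and $W$ is a surface tangent to the flow.

For $\tau$ near $\tau^0$, the velocity loop of $z=z_\tau$ is uniformly close to $\Pi(\gamma)$ in the torus. Indeed, the coordinates converge uniformly and are concave on their arcs, and along each arc the velocity decreases from $+\infty$ to $-\infty$. The velocity loop therefore lifts to a loop $(\tilde z,\dot z)$ in $W$ that is homotopic to $\gamma$.

We have $U(\tilde z)=\lambda+\frac12|\dot z|^2$ and $\nabla U(z)=\ddot z$. Convexity of $U$ gives
$$
\tfrac12|\dot z|^2+U(z)\le\lambda+\frac d{dt}(z\cdot\dot z)-\tilde z\cdot\ddot z .
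$$
The function $z\cdot\dot z$ is continuous at collisions. Integrating, we obtain
$$
S(\tau)\le\lambda-\oint_\gamma\zeta=S(\tau^0).
$$
Equality forces $z=\tilde z$. Then $z$ is a periodic solution contained in $W$, so it is $\gamma$. Since $\tau$ is near $\tau^0$, this gives $\tau=\tau^0$.

**Step 4: mountain pass.** A coercive $C^1$ function on $\mathbb R^d$ with two strict local minima has a critical point that is not a strict local minimum [8, Theorem II.1.1]. Apply this to $-\tilde S$ on $\Delta\cong\mathbb R^{n-1}$. By Step 3, there cannot be two critical points. ∎

## 5. Arbitrary itineraries

Throughout this section $E=-1$.

### 5.1. Existence and continuity

Consider trapped orbits whose itineraries converge to some $w\in\Sigma$, each with its zeroth collision at $t=0$. By Corollary 4, their collision gaps lie in $[\tau_*,\tau^*]$, and $r\ge r_0$. Both letters occur in $w$, so (1) bounds $r$ uniformly on bounded time intervals.

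By (C), a subsequence converges to a complete regularized orbit. Collisions are transverse, so the limit has itinerary $w$. Approximating $w$ by periodic sequences and using Proposition 7, we conclude that $\Lambda\to\Sigma$ is onto.

The itinerary map is continuous by transversality. Once it is known to be injective, the same compactness argument shows that its inverse is continuous. It remains to prove injectivity.

### 5.2. The map between apocenters

A *step* is a solution segment from one $x$-apocenter to the next, whose initial and final heights $a,a'$ both exceed $1$. By Lemma 2, every trapped orbit is a concatenation of steps. We identify a step with its $x$-collision state. The steps then form an open subset $\mathcal C$ of the collision surface.

Every step is tame. Indeed, at its ends $\Phi_y\le h_y+\mu/r=-1+1/x<0$, and Lemma 1 applies.

On steps, $r$ has a uniform positive lower bound. Within time $\tau_*/2$ of the $x$-collision, apply (2) to $y$. Elsewhere, use (2) and the monotonicity of $x$.

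Define the phase of $y$ by
$$
\psi=\frac2\pi\int_q^\infty\frac{d\eta}{(1+\eta^2)^2}\pmod 1 .
$$
It increases by one along each $y$-arc and is an integer at $y$-collisions. On a step, lift it so that it lies in $(0,1)$ at the $x$-collision. Let $\psi$ and $\psi'$ be its initial and final values. By the energy relation, $(a,\psi)$ determines the step. Let $\mathcal D$ be the set of these pairs, and put $f(a,\psi)=(a',\psi')$.

At an $x$-apocenter,
$$
da=-\frac{\varepsilon}F,\qquad d\psi=-\frac{2G}{\pi(1+q^2)^2}\,\theta. \tag{12}
$$
Both coefficients extend continuously, with negative values, to apocenters that coincide with a $y$-collision. These coincidences occur along smooth curves in $\mathcal C$. So $a,\psi,a',\psi'$ are $C^1$ on $\mathcal C$, the set $\mathcal D$ is open, and $f$ is $C^1$. By Proposition 5, **all four partial derivatives of $f$ are positive.**

**Lemma 8.** *The map $(a,a'):\mathcal C\to(1,\infty)^2$ is a diffeomorphism.*

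*Proof.* It is a local diffeomorphism, since $\partial a'/\partial\psi>0$.

It is also proper. If $(a,a')$ stays in a compact set, (2) bounds the duration of the step. Initially $-1/y\le h_y<-1+1/a$, so $y<a/(a-1)$. Then (1) bounds $y$ throughout the step, and (C) applies.

Hence each component of $\mathcal C$ maps diffeomorphically onto $(1,\infty)^2$. On any component, follow the diagonal $a=a'\to\infty$. The duration tends to infinity, so $\psi'-\psi\to\infty$ by Corollary 4. Thus $\psi'-\psi$ takes every sufficiently large integer value $n$. The corresponding step is a closed orbit with word $\mathsf x\mathsf y^n$. By Proposition 7 that orbit is unique, so there is only one component. ∎

Write $\psi=g(a,a')$. Then $g$ decreases in $a$ and increases in $a'$. Give $\mathbb R^2$ the coordinatewise order.

Let $z_i=(a_i,\psi_i)\in\mathcal D$ for $i=1,2$, with final heights $a_i'$. If $z_1\le(a,\psi)\le z_2$, then
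$$
g(a,a_1')\le\psi_1\le\psi\le\psi_2\le g(a,a_2').
$$
By the intermediate value theorem, $(a,\psi)\in\mathcal D$. So the whole order rectangle satisfies
$$
[z_1,z_2]\subset\mathcal D,\qquad f([z_1,z_2])\subset[f(z_1),f(z_2)]. \tag{13}
$$
If $z_1\ne z_2$, the last rectangle has nonempty interior.

### 5.3. Injectivity

Suppose that two distinct points of $\Lambda$ have the same itinerary. Let $z_j,\tilde z_j\in\mathcal D$ be their corresponding steps. Both sequences satisfy
$$z_{j+1}=f(z_j)-(0,n_j),$$
where $n_j$ is the number of $y$-collisions between the $j$th and $(j+1)$st $x$-collisions.

Time reversal preserves differences of heights and negates differences of phases. After reversing time and swapping the orbits if necessary, we may therefore assume $z_0\le\tilde z_0$.

By (13), each rectangle $R_j=[z_j,\tilde z_j]$, $j\ge0$, lies in $\mathcal D$ and is mapped into $R_{j+1}$. Moreover, $R_1$ has nonempty interior. Every point of $R_1$ thus generates infinitely many steps, with the same sequence $(n_j)_{j\ge1}$.

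*This sequence is eventually periodic.* Let $V_j$ be the set of states, at the $j$th $x$-collision, of the orbits starting in the interior of $R_1$. These sets have the same positive area with respect to the invariant form $dq\wedge dy$. For infinitely many $j$, the preceding collision is a $y$-collision. For those $j$, Corollary 4, (1) and (3) give
$$
V_j\subset\{0<y\le(\tau^*/T_0)^{2/3},\ \ yq^2\le2\}.
$$
This region has finite area. So two of the $V_j$ intersect, which forces eventual periodicity.

It follows from Corollary 4, (1) and (C) that the forward orbits of $R_1$ stay in one compact subset of $\mathcal M$, and that the rectangles $R_j$ have bounded size. The joint limit set of these orbits is compact and invariant, so it consists of trapped orbits. By Proposition 5 and continuity, the entries of the transfer matrices of all sufficiently late steps are bounded below by a positive constant.

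By (10) and (12), the lengths of the successive images of the increasing diagonal of $R_1$ tend to infinity. But each image is an increasing curve in some $R_j$, so its length is at most half the perimeter of $R_j$. This contradiction proves injectivity and completes the proof of the Theorem. ∎
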